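\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\supp{{\rm supp}\,}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\fm{{\mathfrak m}}
\def\fk{{\mathfrak k}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[Magnetic waves outside a non-trapping obstacle]{Local energy decay for the wave equation with an $L^\infty$ magnetic potential outside a non-trapping obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet magnetic Schr\"odinger operator with $L^\infty$ short-range potentials outside a non-trapping obstacle in $\R^d$. For $d=2$ we prove the sharp resolvent estimate for every such obstacle and all such potentials. For every $d\ge3$ we show that this statement is false: a bounded, compactly supported magnetic potential can destroy all uniform decay of the local energy of waves. The estimate does hold in every dimension if the obstacle is star-shaped, or if the magnetic potential is continuous inside the convex hull of a geometrically non-trapping obstacle. In all these cases, for exponentially decaying potentials, we obtain exponential decay of the local energy above any fixed frequency. If the electric potential is non-negative, no frequency cut-off is needed in odd dimensions, and in even dimensions we find the exact rate of decay.
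\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a connected open subset of $\R^d$, $d\ge2$, whose complement is the closure of a bounded, smooth, possibly empty obstacle $\cO$. Given $b\in L^\infty(\Omega;\R^d)$ and $V\in L^\infty(\Omega;\R)$, let
\begin{equation}\label{P}
P=(i\nabla+b(x))^2+V(x)
\end{equation}
be the self-adjoint operator defined by the form $q(u)=\|(i\nabla+b)u\|^2+\langle Vu,u\rangle$ on $H^1_0(\Omega)$. Here $\|\cdot\|$ is the $L^2$ norm. We are interested in the decay of solutions to
\begin{equation}\label{wave}
(\partial_t^2+P)u=0,\qquad u|_{\R\times\partial\Omega}=0,\qquad (u,\partial_tu)|_{t=0}=f\in\cH:=H^1_0(\Omega)\oplus L^2(\Omega).
\end{equation}
When $P\ge0$, we have $(u(t),\partial_tu(t))=U(t)f$, where
\[
U(t)=\begin{pmatrix}S'(t)&S(t)\\ S''(t)&S'(t)\end{pmatrix},\qquad S(t)=P^{-1/2}\sin(tP^{1/2}).
\]

For smooth, compactly supported perturbations the picture is classical. By \cite{LMP,MRS,MS,Va}, the local energy decays at a uniform rate if all rays escape, and by \cite{R1} it does not if there are trapped rays. For $L^\infty$ magnetic potentials in the whole space, the sharp high frequency resolvent estimate is due to Vodev \cite{V1} for $d\ge3$ and to Mero\~no, Potenciano-Machado and Salo \cite{MPS} for $d\ge2$; see also \cite{EGS}. Larra\'in-Hubach, Shapiro and Vodev \cite{LSV} proved exponential decay of the local energy for $L^\infty$ potentials with
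\begin{equation}\label{exp}
|V(x)|+|b(x)|\le Ce^{-c\jx},\qquad C,c>0,
\end{equation}
in two separate situations. In the first, $\cO=\emptyset$ and $d\ge3$. In the second, $b\equiv0$ and the Dirichlet Laplacian $\widetilde P=-\Delta$ satisfies the non-trapping estimate
\begin{equation}\label{NT}
\|\chi(\widetilde P-\lambda^2\pm i0)^{-1}\chi\|\le C_\chi\lambda^{-1},\qquad\lambda\gg1,\quad\chi\in C_0^\infty(\R^d).
\end{equation}
In \cite{LSV2} they treated sub-exponential potentials in the same two situations, and posed the problem of allowing an obstacle and a magnetic potential together. We show that the answer depends on the dimension.

Let $\nu$ be the unit normal to $\partial\Omega$ pointing into $\Omega$, let $K$ be the convex hull of $\overline\cO$, and let $K^\circ$ be its interior. We call $\cO$ \emph{geometrically non-trapping} if the generalized rays of Melrose and Sj\"ostrand contained in any given ball have bounded length. This condition implies \eqref{NT}. We consider four cases:

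\smallskip
\noindent a) $d=2$ and \eqref{NT} holds;

\noindent b) there is $\varphi\in C^\infty(\R^d)$ with positive definite Hessian and $\partial_\nu\varphi\ge0$ on $\partial\Omega$ (for instance, $\cO$ is empty or star-shaped);

\noindent c) $\cO$ is geometrically non-trapping and $b$ is continuous on $\overline\Omega\cap K^\circ$;

\noindent d) \eqref{NT} holds and $b=0$ on $\Omega\cap K$.

\smallskip
\noindent The two situations of \cite{LSV,LSV2} are contained in b) and d). Set $\mu(x)=e^{-c\jx/2}$. At low frequencies we use the condition
\begin{equation}\label{Z}
q(u)\ge c_0\|\mu u\|^2,\qquad u\in H_0^1(\Omega),
\end{equation}
with some $c_0>0$. It says that zero is neither an eigenvalue nor a resonance, and it follows from the low frequency hypothesis of \cite{LSV} (Remark \ref{remZ}). Our first result is

\begin{Theorem}\label{T1}
Suppose that \eqref{exp} holds, that $P\ge0$, and that we are in one of the cases {\rm a)--d)}.

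{\rm(i)} For every $\delta>0$ there are $C_1,c_1>0$ and functions $\psi_{\delta,t}\in C^\infty(\R;[0,1])$, $t\ge1$, equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,\infty)$, such that
\begin{equation}\label{decay}
\|\mu U(t)\psi_{\delta,t}(P^{1/2})\mu\|_{\cH\to\cH}\le C_1e^{-c_1t}.
\end{equation}

{\rm(ii)} If $d$ is odd and \eqref{Z} holds, then \eqref{decay} holds with $\psi_{\delta,t}\equiv1$.

{\rm(iii)} Let $d$ be even and let \eqref{Z} hold. Put $\theta(t)=t^{1-d}$ if $d\ge4$ and $\theta(t)=t^{-1}(\log t)^{-2}$ if $d=2$. There is $0\ne e\in H_0^1(\Omega)$ such that, with $\Pi=(-1)^{d/2+1}\langle\cdot,e\rangle e$,
\begin{equation}\label{asymp}
\mu U(t)\mu=\begin{pmatrix}\theta'(t)(\Pi+o(1))&\theta(t)(\Pi+o(1))\\ \theta''(t)(\Pi+o(1))&\theta'(t)(\Pi+o(1))\end{pmatrix},\qquad t\to\infty,
\end{equation}
where each $o(1)$ is in the operator norm between the corresponding summands of $\cH$.

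{\rm(iv)} Condition \eqref{Z} holds whenever $V\ge0$, except when $d=2$, $\cO=\emptyset$, $V=0$ and ${\rm curl}\,b=0$. In that case $P$ is gauge equivalent to the free Laplacian.
\end{Theorem}

Our second result shows that case a) has no analogue in higher dimensions, and that in c) continuity cannot be weakened to boundedness.

\begin{Theorem}\label{T2}
Let $d\ge3$ and $V=0$. There are a geometrically non-trapping obstacle, a potential $b\in L^\infty(\Omega;\R^d)$ with compact support in $\Omega$, a function $\chi\in C_0^\infty(\R^d)$ and a sequence $\lambda_n\to\infty$ such that
\begin{equation}\label{bad1}
\sup_{0<\varepsilon\le1}\|\chi(P-\lambda_n^2\pm i\varepsilon)^{-1}\chi\|\ge1/\log\lambda_n .
\end{equation}
Moreover, there is $c_2>0$ such that for every $t\in\R$ and every bounded Borel function $\psi$ equal to $1$ near $+\infty$,
\begin{equation}\label{bad2}
\|\mu U(t)\psi(P^{1/2})\mu\|_{\cH\to\cH}\ge c_2 .
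\end{equation}
\end{Theorem}

\begin{rem}\rm
Theorem \ref{T1} is stronger than \cite[Theorem 1.1]{LSV} even in the situations considered there. For a cut-off equal to $1$ on $[2\delta,\infty)$, the rate in \cite{LSV} is $e^{-c_1t/\log t}$. The low frequency hypothesis is verified there for $V\ge0$ only when $d\ge5$. Finally, \cite{LSV} anticipates the rate $t^{-d}$ in even dimensions. By \eqref{asymp}, for $d\ge4$ this is the exact rate for $\cos(tP^{1/2})$, while the exact rate for $S(t)$ is $t^{1-d}$. Long-time asymptotics and sharp rates for other classes of perturbations can be found in \cite{Va,BB,CDY}.
\end{rem}

The main step towards Theorem \ref{T1} is the resolvent estimate of Theorem \ref{T3}, which needs only short-range decay. As in Burq \cite{Bu}, we prove it by contradiction, through a limit measure. Since $b$ is rough, this measure need not be invariant under the billiard flow. Instead, the Carleman estimates of Section \ref{s2} show that its support obeys a maximum principle for convex functions. In Appendix \ref{app} we prove that in the plane such a set forces a bouncing ball orbit. The special role of the plane goes back to the construction of multipliers by Morawetz, Ralston and Strauss \cite{MRS}. Sections \ref{s4} and \ref{s5} follow the scheme of \cite{LSV}, with a resolvent identity of Vodev \cite{V2} and with Ehrenpreis cut-offs.

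Theorem \ref{T2} is proved in Section \ref{s6}. A potential oscillating at the frequency of the wave acts as a diffraction grating, and we arrange that it passes all the energy back and forth between three mirrors which trap no ray. As in counterexamples to unique continuation \cite{AB}, the solution is chosen first and the coefficient is read off from it. A counterexample in a related spirit, to observability with time-dependent potentials, is given in \cite{LLZ}.

\textbf{Future directions:} For $d\ge3$ we do not know whether geometric non-trapping can be replaced by \eqref{NT} in case c). We also do not treat the Neumann condition.

\section{Carleman estimates}\label{s2}

In this section and the next we assume only that
\begin{equation}\label{SR}
|V(x)|+|b(x)|\le C\jx^{-\rho},\qquad\rho>1.
\end{equation}
For $h>0$, let $H^1_h$ be $H_0^1(\Omega)$ with the norm $(\|u\|^2+h^2\|\nabla u\|^2)^{1/2}$, and let $H_h^{-1}$ be its dual. As an operator $H^1_h\to H_h^{-1}$,
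\[
P=-\Delta+B,\qquad B=ib\cdot\nabla+i\nabla\cdot b+|b|^2+V.
\]
Fix $\delta>0$ and $1/2<s<\min\{1,\rho/2\}$. Let $\lambda\ge\delta$, $0<\varepsilon\le1$ and $\tau\gg1$, and put
\[
z=\lambda^2\pm i\varepsilon,\qquad\hbar=(\lambda+\tau)^{-1},\qquad\Delta_\varphi=e^{\tau\varphi}\Delta e^{-\tau\varphi}.
\]
Constants $C$ are independent of $\lambda,\varepsilon,\tau$, while $C_\tau$ may depend on $\tau$. We use three types of relatively open sets $W\subset\overline\Omega$ and weights $\varphi$.

\smallskip
(I) $W=\{|x|>R_0\}$ with $R_0$ large, and $\varphi$ is the weight of \cite[Section 2]{LSV}. It is a bounded, strictly increasing $C^{1,1}$ function of $|x|$. Its first and second derivatives are bounded on $W$ uniformly in $\tau$, and on each bounded set it is independent of $\tau$ for large $\tau$.

(II) $W$ is bounded, $\varphi$ is smooth with Hessian $\varphi''>0$ on $\overline W$, and $\partial_\nu\varphi\ge0$ on $W\cap\partial\Omega$. Here we require $\lambda\ge\tau$.

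(III) $\overline W$ is a compact subset of $\Omega$, and $\varphi=e^{M\phi}$, where $\phi$ is smooth, $\nabla\phi\neq0$ on $\overline W$ and $M$ is a large constant. Here we require that $\lambda$ stays bounded.

\begin{lemma}\label{L21}
In each of these cases, for large $\tau$ and all $v\in H^2\cap H_0^1(\Omega)$ supported in $W$,
\begin{equation}\label{C0}
\|\jx^{-s}v\|_{H^1_\hbar}\le C\hbar\tau^{-1/2}\|\jx^s(\Delta_\varphi+z)v\|+C_\tau(\varepsilon\hbar)^{1/2}\|v\|.
\end{equation}
\end{lemma}

\begin{proof}
Case (I) is the estimate (2.5) of \cite[Proposition 2.2]{LSV}, valid for all $d\ge2$. Case (III) follows from H\"ormander's classical estimate $\tau^3\|v\|^2+\tau\|\nabla v\|^2\le C\|\Delta_\varphi v\|^2$, see \cite[Chapter 28]{H}.

In case (II), write $g=-(\Delta_\varphi+\lambda^2)v=A_1v+A_2v$, where
\[
A_1=-\Delta-\lambda^2-\tau^2|\nabla\varphi|^2,\qquad A_2=\tau(2\nabla\varphi\cdot\nabla+\Delta\varphi).
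\]
Integration by parts gives
\begin{align*}
\|g\|^2\ge2\Re\langle A_1v,A_2v\rangle={}&\int_\Omega\Big(4\tau\varphi''(\nabla v,\nabla\bar v)+\big(4\tau^3\varphi''(\nabla\varphi,\nabla\varphi)-\tau\Delta^2\varphi\big)|v|^2\Big)dx\\
&+2\tau\int_{\partial\Omega}\partial_\nu\varphi\,|\partial_\nu v|^2 .
\end{align*}
Hence $\tau\|\nabla v\|^2\le C\|g\|^2+C\tau\|v\|^2$. Taking the real part of $\langle g,v\rangle$ gives $\lambda^2\|v\|^2\le\|\nabla v\|^2+\|g\|\|v\|$. For $\lambda\ge\tau\gg1$ these two inequalities imply $\tau(\|\nabla v\|^2+\lambda^2\|v\|^2)\le C\|g\|^2$. Since $\varepsilon\le1$, we may replace $\lambda^2$ by $z$ in $g$.
\end{proof}

We now insert the potentials. As in \cite{V1,MPS,LSV}, this requires lowering the norm on the right of \eqref{C0} to $H_\hbar^{-1}$.

\begin{prop}\label{P22}
Let $(W,\varphi)$ be as above. Let $\chi\in C^\infty(\R^d)$ have compactly supported gradient and satisfy $\overline\Omega\cap\supp\chi\subset W$. For large $\tau$, all $u\in H_0^1(\Omega)$ and $f=(P-z)u$,
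\begin{equation}\label{C1}
\begin{split}
\|\jx^{-s}e^{\tau\varphi}\chi u\|_{H^1_\hbar}\le{}&C\big\|e^{\tau\varphi}(|u|+\hbar|\nabla u|)\big\|_{L^2(\Omega\cap\supp\nabla\chi)}\\
&+C_\tau\hbar\|\jx^sf\|_{H_\hbar^{-1}}+C_\tau(\varepsilon\hbar)^{1/2}\|u\|.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
We may assume that the right side is finite. Put $v=e^{\tau\varphi}\chi u$ and
\[
g=-(\Delta_\varphi+z)v=e^{\tau\varphi}(\chi f+[P,\chi]u)-(B-2i\tau b\cdot\nabla\varphi)v.
\]
We have $[P,\chi]=-2\nabla\chi\cdot\nabla-\Delta\chi+2ib\cdot\nabla\chi$. Since $2s<\rho$ and $\tau\hbar\le1$, it follows that
\begin{equation}\label{g}
\hbar\|\jx^sg\|_{H_\hbar^{-1}}\le C\|\jx^{-s}v\|_{H_\hbar^1}+\big(\text{right side of \eqref{C1}}\big).
\end{equation}

Let $w=(\widetilde P+\hbar^{-2})^{-1}g$. Testing this equation against $\min(\jx^{2s},k)w$ and letting $k\to\infty$ gives, for small $\hbar$,
\begin{equation}\label{w}
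\|\jx^sw\|_{H^1_\hbar}\le C\hbar^2\|\jx^sg\|_{H_\hbar^{-1}}.
\end{equation}
The first order operator $Q=\Delta-\Delta_\varphi-z-\hbar^{-2}$ has norm $O(\hbar^{-2})$, both as a map $H^1_\hbar\to L^2$ and as a map $L^2\to H_\hbar^{-1}$, on functions supported in $W$. Since $w=v+(\widetilde P+\hbar^{-2})^{-1}Qv$, we also have $\|w\|\le C\|v\|$.

Choose a cut-off $\chi_1$, supported in $W$ and equal to $1$ near $\overline\Omega\cap\supp\chi$. Then
\[
-(\Delta_\varphi+z)(v-\chi_1w)=[\Delta,\chi_1]w-Q\chi_1w .
\]
By \eqref{w}, the right side has norm at most $C\|\jx^sg\|_{H_\hbar^{-1}}$ in $\jx^{-s}L^2$. In particular $v-\chi_1w\in H^2\cap H_0^1$. Applying \eqref{C0} to this function and using \eqref{w} once more, we get
\[
\|\jx^{-s}v\|_{H_\hbar^1}\le C\hbar\tau^{-1/2}\|\jx^sg\|_{H_\hbar^{-1}}+C_\tau(\varepsilon\hbar)^{1/2}\|v\|.
\]
Now insert \eqref{g} and absorb its first term by taking $\tau$ large.
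\end{proof}

\section{Resolvent bounds in the exterior of an obstacle}\label{s3}

\begin{Theorem}\label{T3}
Assume \eqref{SR} and one of {\rm a)--d)}. For all $s>1/2$ and $\delta>0$ there is $C>0$ such that, with $h=\lambda^{-1}$,
\begin{equation}\label{res}
\|\jx^{-s}(P-\lambda^2\pm i\varepsilon)^{-1}\jx^{-s}\|_{H_h^{-1}\to H_h^1}\le C\lambda^{-1},\qquad\lambda\ge\delta,\quad0<\varepsilon\le1.
\end{equation}
\end{Theorem}

\begin{proof}
We may take $s$ as in Section \ref{s2}. If \eqref{res} fails, there are $z_n=\lambda_n^2\pm i\varepsilon_n$ and $u_n\in H_0^1(\Omega)$ such that, with $h_n=\lambda_n^{-1}$ and $f_n=(P-z_n)u_n$,
\[
\fm_n=\jx^{-2s}(|u_n|^2+h_n^2|\nabla u_n|^2)\,dx
\]
is a probability measure and $h_n\|\jx^sf_n\|_{H^{-1}_{h_n}}\to0$. Then also
\[
\varepsilon_nh_n\|u_n\|^2=h_n|\Im\langle f_n,u_n\rangle|\to0.
\]
Passing to a subsequence, $\fm_n$ converges vaguely to a measure $\fm$ on $\overline\Omega$, and either $\lambda_n$ is bounded or $\lambda_n\to\infty$. Let $F=\supp\fm$.

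Apply \eqref{C1} to $u_n$ with $\tau$ fixed. The last two terms tend to zero. Since $\hbar\le h_n\le C\tau\hbar$, we obtain
\begin{equation}\label{meas}
\limsup_{n\to\infty}\int_{\{\chi=1\}}e^{2\tau\varphi}d\fm_n\le C\tau^2\int_{\supp\nabla\chi}e^{2\tau\varphi}d\fm .
\end{equation}
Take a weight of type (I), with $\chi=1$ for $|x|\ge R_0+1$, and let $\tau\to\infty$. This gives $\fm_n(\{|x|\ge R_0+2\})\to0$. Thus $F$ is \emph{compact and non-empty}.

Next, for a weight of type (III) if $\lambda_n$ is bounded, and of type (II) if $\lambda_n\to\infty$,
\begin{equation}\label{nomax}
\varphi|_F\text{ has no strict local maximum in }W.
\end{equation}
Indeed, if $x_0$ were such a point, take $\chi$ supported in a small neighbourhood of $x_0$ and equal to $1$ near $x_0$. Then $\max_{F\cap\supp\nabla\chi}\varphi<\varphi(x_0)$, and \eqref{meas} with $\tau\to\infty$ shows that $x_0\notin F$.

\smallskip
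\emph{Medium frequencies.} Suppose that $\lambda_n$ is bounded. If $F$ meets $\Omega$, then, since $\Omega$ is connected and $F$ is compact, some closed ball in $\Omega$ meets $F$ in exactly one point, which lies on its boundary. If $a$ is its centre, then $\phi=-|x-a|^2$ contradicts \eqref{nomax}. So $F\subset\partial\Omega$. By Rellich's theorem, $u_n\to0$ in $L^2_{loc}(\overline\Omega)$. Testing the equation against $\chi^2u_n$, $\chi\in C_0^\infty(\R^d)$, gives $\nabla u_n\to0$ in $L^2_{loc}(\overline\Omega)$. Hence $\fm=0$, a contradiction.

\smallskip
From now on $\lambda_n\to\infty$.

\emph{Case} b). Use \eqref{meas} with the given function $\varphi$ and with $\chi\in C_0^\infty(\R^d)$ equal to $1$ near $F$. The right side vanishes, so $\fm=0$, a contradiction. In the other cases we may therefore assume $\cO\ne\emptyset$.

\smallskip
\emph{The maximum principle.} Replacing $\varphi$ by $\varphi-\eta|x-x_0|^2$ with $\eta>0$ small, we deduce from \eqref{nomax} the following property.
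\begin{quote}
(M) If $\varphi$ is smooth, $x_0\in F$ is a local maximum point of $\varphi|_F$, and $\varphi''(x_0)>0$, then $x_0\in\partial\Omega$ and $\partial_\nu\varphi(x_0)\le0$.
\end{quote}
It implies that $F\subset K^\circ$. Otherwise there is a unit vector $\omega$ with $\max_Fx\cdot\omega\ge\max_Kx\cdot\omega$. Let $x_\eta$ maximize $x\cdot\omega+\eta|x|^2$ on $F$. By (M), $x_\eta\in\partial\Omega$ and $\nu(x_\eta)\cdot\omega\le O(\eta)$. But any limit point of $x_\eta$, as $\eta\to0$, maximizes $x\cdot\omega$ on $\overline\cO$, and at such a point $\nu=\omega$.

\smallskip
\emph{Case} a). By Lemma \ref{A1}, some segment in $\overline\Omega$ is normal to $\partial\Omega$ at both ends. By Lemma \ref{A2}, this contradicts \eqref{NT}.

\smallskip
For the remaining cases take $\chi\in C_0^\infty(K^\circ)$ equal to $1$ near $F$, and put $v_n=\chi u_n$. The norms $\|v_n\|_{H^1_{h_n}}$ are bounded above and below. Since $\supp\nabla\chi$ misses $F$,
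\begin{equation}\label{qm}
\|(P-\lambda_n^2)v_n\|_{H^{-1}_{h_n}}=o(\lambda_n).
\end{equation}
Pairing with $v_n$ gives $h_n^2\|\nabla v_n\|^2=\|v_n\|^2+o(1)$. We may therefore normalize so that $\|v_n\|=1$ and $\|v_n\|_{H^1_{h_n}}\le2$.

\smallskip
\emph{Case} d). Here $g_n=(\widetilde P-\lambda_n^2)v_n$ is also $o(\lambda_n)$ in $H_{h_n}^{-1}$. Thus $w_n=(\widetilde P+\lambda_n^2)^{-1}g_n$ is $o(h_n)$ in $H^1_{h_n}$. If $\chi_1\in C_0^\infty(\R^d)$ equals $1$ near $\supp\chi$, then
\[
(\widetilde P-\lambda_n^2)(v_n-\chi_1w_n)=[\Delta,\chi_1]w_n+2\lambda_n^2\chi_1w_n=o(\lambda_n)\quad\text{in }L^2.
\]
The functions $v_n-\chi_1w_n$ are supported in a fixed compact set, and their norms tend to $1$. This contradicts \eqref{NT}.

\smallskip
\emph{Case} c). Fix a ball containing $K$, and fix $T$ larger than the length of every generalized ray in it. Given $\eta>0$, choose a real $b_1\in C_0^\infty$ with $|b-b_1|\le\eta$ on $\Omega\cap\supp\chi$, and let $P_1=(i\nabla+b_1)^2$ with the Dirichlet condition. By \eqref{qm},
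\[
\|(P_1-\lambda_n^2)v_n\|_{H_{h_n}^{-1}}\le(C\eta+o(1))\lambda_n,
\]
where $C$ does not depend on $b_1$. We have $|\sigma-\lambda|\le h(1+h^2\sigma^2)^{-1/2}|\sigma^2-\lambda^2|$ for $\sigma\ge0$ and $h=\lambda^{-1}$. Also $(1+h^2P_1)^{-1/2}:H_h^{-1}\to L^2$ has norm at most $2$ for small $h$. Hence
\begin{equation}\label{sqrt}
\limsup_{n\to\infty}\|(P_1^{1/2}-\lambda_n)v_n\|\le2C\eta .
\end{equation}
In particular, $v_n\to0$ weakly.

By the Melrose--Sj\"ostrand theorem, the wave front set up to the boundary of a solution of $(\partial_t^2+P_1)u=0$, $u|_{\partial\Omega}=0$, is a union of maximal generalized bicharacteristics \cite[Theorem 24.5.3]{H}. These do not depend on $b_1$. So for $t\ge T$ the operator $\chi\cos(tP_1^{1/2})\chi$ maps $L^2$ into $C^\infty(\overline\Omega)$, and it is therefore compact on $L^2$. The same holds for any cut-off supported in $K^\circ$, and thus $\langle\cos(tP_1^{1/2})v_n,v_n\rangle\to0$. By \eqref{sqrt},
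\[
\limsup_{n\to\infty}|\cos(t\lambda_n)|\le2C\eta t,\qquad t=T,\,2T.
\]
Since $\cos2\vartheta=2\cos^2\vartheta-1$, this is impossible for small $\eta$.
\end{proof}

\section{Analytic continuation and low-frequency resolvent bounds}\label{s4}

We now work under the hypotheses of Theorem \ref{T1}. Let $P_0=-\Delta$ on $\R^d$. For $\Im\lambda<0$, set
\[
\cR(\lambda)=\mu(P-\lambda^2)^{-1}\mu,\qquad\cR_0(\lambda)=\mu(P_0-\lambda^2)^{-1}\mu .
\]
We regard these as operators $H^{-1}\to H^1$.

We use two facts about the free resolvent. First, for some $\gamma_0>0$, $\cR_0$ extends analytically to $\{\Im\lambda<\gamma_0\}$, cut along $i[0,\infty)$ if $d$ is even. For $|\lambda|\ge\delta$ and $h=|\lambda|^{-1}$, it is $O(h)$ as a map $H_h^{-1}\to H_h^1$ \cite[Lemma C.2]{LSV}. Second, the kernel of $(P_0-\lambda^2)^{-1}$ is $(2\pi)^{-d/2}(i\lambda/r)^{d/2-1}K_{d/2-1}(i\lambda r)$, with $r=|x-y|$. For even $d$ and small $\lambda$, the series of the Bessel function gives
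\begin{equation}\label{free}
\cR_0(\lambda)=\mathcal A_0(\lambda^2)+(i\lambda)^{d-2}\log(i\lambda)\mathcal A_1(\lambda^2),\qquad\mathcal A_1(0)=c_d\langle\cdot,\mu\rangle\mu,
\end{equation}
where $\mathcal A_0,\mathcal A_1$ are analytic near $0$ and $(-1)^{d/2}c_d>0$.

Let $J\in C^\infty(\R^d;\R)$ vanish near $\overline\cO$ and equal $1$ near infinity. Put
\[
\cG=\mu^{-1}(PJ-JP_0)\mu^{-1}=\mu^{-1}(BJ-[\Delta,J])\mu^{-1}.
\]
By \eqref{exp}, $\cG$ is $O(h^{-1})$ as a map $H^1_h\to H_h^{-1}$ for bounded $h$. Applying $P-\lambda^2$ to $J(P_0-\lambda^2)^{-1}$, and then taking adjoints, we find
\begin{equation}\label{id1}
\cR(\lambda)J=(J-\cR(\lambda)\cG)\cR_0(\lambda),\qquad J\cR(\lambda)=\cR_0(\lambda)(J-\cG^*\cR(\lambda)).
\end{equation}
Insert $1=(1-J^2)+J^2$ into the first resolvent identity. As in \cite{V2,LSV}, this gives, for $\Im\lambda<0$ and $\Im\zeta<0$,
\begin{equation}\label{id2}
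\cR(\lambda)-\cR(\zeta)=(\lambda^2-\zeta^2)\cR(\zeta)\mu^{-2}(1-J^2)\cR(\lambda)+\mathcal L\,(J-\cG^*\cR(\lambda)),
\end{equation}
where $\mathcal L=(J-\cR(\zeta)\cG)(\cR_0(\lambda)-\cR_0(\zeta))$. Equivalently,
\begin{equation}\label{id3}
(I-\mathcal K)\cR(\lambda)=\cR(\zeta)+\mathcal LJ,\qquad\mathcal K=(\lambda^2-\zeta^2)\cR(\zeta)\mu^{-2}(1-J^2)-\mathcal L\cG^*.
\end{equation}

\begin{prop}\label{P41}
For every $\delta>0$ there is $\gamma>0$ such that $\cR$ extends analytically to $\{|\Re\lambda|\ge\delta,\ |\Im\lambda|\le\gamma\}$. In this region $\|\cR(\lambda)\|_{H_h^{-1}\to H_h^1}\le Ch$, where $h=|\lambda|^{-1}$.
\end{prop}

\begin{proof}
Given a real $\sigma$ with $|\sigma|\ge\delta$, put $h=|\sigma|^{-1}$ and take $\zeta$ in the lower half-plane very close to $\sigma$. By Theorem \ref{T3}, $\cR(\zeta)=O(h)$. For $|\lambda-\zeta|\le2\gamma$, Cauchy's estimate for $\cR_0$ gives $\mathcal L=O(\gamma h)$. Both bounds are for maps $H_h^{-1}\to H^1_h$. Hence $\mathcal K=O(\gamma)$ on $H_h^1$. If $\gamma$ is small, independently of $\sigma$, we can solve \eqref{id3} by a Neumann series.
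\end{proof}

\begin{prop}\label{P42}
Assume \eqref{Z}. If $d$ is odd, then $\cR$ extends analytically to a neighbourhood of $0$. If $d$ is even, it extends analytically and boundedly to $\{0<|\lambda|<r_0,\ |\arg(i\lambda)|\le\pi\}$ for some $r_0>0$. In that case there is $0\ne e\in H_0^1(\Omega)$ such that, for $i\lambda_\pm=\kappa e^{\pm i\pi}$ and $\kappa\to0^+$,
\begin{equation}\label{jump}
\cR(\lambda_+)-\cR(\lambda_-)=2\pi i\,c_d\,k(\kappa)\big(\langle\cdot,e\rangle e+o(1)\big)
\end{equation}
in norm. Here $k(\kappa)=\kappa^{d-2}$ if $d\ge4$, and $k(\kappa)=(\log\kappa)^{-2}$ if $d=2$.
\end{prop}

\begin{proof}
By \eqref{Z} and \eqref{exp}, $q(u)$ is comparable to $\|\nabla u\|^2+\|\mu u\|^2$. Let $\mathcal E$ be the completion of $H_0^1(\Omega)$ in this norm. For $f\in H^{-1}$, the function $u_\kappa=(P+\kappa^2)^{-1}\mu f$ satisfies
\[
q(u_\kappa)+\kappa^2\|u_\kappa\|^2=\langle f,\mu u_\kappa\rangle.
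\]
So $\|u_\kappa\|_{\mathcal E}\le C\|f\|_{H^{-1}}$. As $\kappa\to0$, $u_\kappa$ converges weakly to the element $u_0\in\mathcal E$ that represents the functional $\langle f,\mu\,\cdot\rangle$. The convergence is strong because $\limsup q(u_\kappa)\le\langle f,\mu u_0\rangle=q(u_0)$. Thus $\cR(-i\kappa)$ is bounded, and it converges strongly to an operator $\cR(0)$ with range in $\mu\mathcal E$.

We use \eqref{id3} with $\zeta=-i\kappa$. We let $\lambda$ range over $|\lambda|<2\kappa$ if $d$ is odd, and over $\kappa/2<|\lambda|<2\kappa$, $|\arg(i\lambda)|<2\pi$, if $d$ is even. We claim that $\|\mathcal L\|\to0$ uniformly as $\kappa\to0$. For $d\ge3$ this holds because $\cR_0$ is continuous at $0$. For $d=2$, put
\[
e(\lambda)=(J-\cR(\lambda)\cG)\mu,
\]
and apply the first identity in \eqref{id1} to $f=\mu^{-1}f_0$, where $f_0\in C_0^\infty$ and $\int f_0=1$. By \eqref{free},
\begin{equation}\label{e2}
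c_2\log(i\lambda)\,e(\lambda)=\cR(\lambda)Jf-(J-\cR(\lambda)\cG)(\mathcal A_0(0)f+o(1)).
\end{equation}
Thus $e(\zeta)=O(1/|\log\kappa|)$, and $\mathcal L=c_2\log(\lambda/\zeta)\langle\cdot,\mu\rangle e(\zeta)+o(1)\to0$, as claimed.

It follows that $\|\mathcal K\|\to0$, and a Neumann series gives the stated extensions. It also gives $\|\cR(\lambda)-\cR(-i|\lambda|)\|\to0$, so that $\cR(\lambda)\to\cR(0)$ strongly as $\lambda\to0$.

Let $d$ be even. The identities \eqref{id1} and \eqref{id2}, and the relation $\cR(\lambda_+)^*=\cR(\lambda_-)$, hold by analytic continuation. Taking $\lambda=\lambda_+$ and $\zeta=\lambda_-$ in \eqref{id2} and using \eqref{free}, we get
\[
\cR(\lambda_+)-\cR(\lambda_-)=2\pi i\,c_d\,\kappa^{d-2}\big(\langle\cdot,e(\lambda_-)\rangle e(\lambda_-)+O(\kappa^2)\big),
\]
with $e(\lambda)$ defined as above in all even dimensions.

If $d\ge4$, then $e(\lambda_-)\to e:=\mu J-\cR(0)\cG\mu$. This is not zero, since by Hardy's inequality no element of $\mathcal E$ equals $1$ near infinity.

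If $d=2$, then \eqref{e2} shows that $|\log\kappa|\,e(\lambda_-)$ converges to a limit $e$, which is a non-zero multiple of
\[
\cR(0)(Jf+\cG\mathcal A_0(0)f)-J\mathcal A_0(0)f .
\]
The first term lies in $\mu\mathcal E$. The second does not, because $\mu^{-1}\mathcal A_0(0)f=c_2\log|\cdot|*f_0+{\rm const}$, whose gradient is not square integrable at infinity. So again $e\neq0$.
\end{proof}

\begin{rem}\label{remZ}\rm
The low frequency hypothesis of \cite{LSV} includes the bound $\|\mu(P-\lambda^2\pm i\varepsilon)^{-1}\mu\|\le C$ for small $\lambda,\varepsilon>0$. Let $\lambda\to0$ and use $(P+\varepsilon)^{-1}\le(P+\varepsilon)(P^2+\varepsilon^2)^{-1}$, which holds for $P\ge0$. This gives $\|\mu(P+\varepsilon)^{-1/2}\|^2\le2C$, and hence \eqref{Z}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{T1}(iv)]
Let $V\ge0$. Extend $u$ by zero to $\R^d$. The diamagnetic inequality gives $q(u)\ge\|\nabla|u|\|^2$. For $d\ge3$, \eqref{Z} then follows from Hardy's inequality.

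For $d=2$ and any disc $D$, the weighted Poincar\'e inequality gives $\|\mu u\|\le C\|\nabla|u|\|+C\|u\|_{L^2(D)}$. If $\cO\ne\emptyset$, take $D\subset\cO$. Otherwise, take $D$ on which $V$ or ${\rm curl}\,b$ is not identically zero. We claim that $\|u\|^2_{L^2(D)}\le Cq(u)$. If not, Rellich's theorem gives $0\ne u\in H^1(D)$ with $(i\nabla+b)u=0$ and $Vu=0$ on $D$. Then $u$ is a constant multiple of $e^{i\phi}$ with $\phi$ real and Lipschitz. So $V=0$ and $b=\nabla\phi$ on $D$, a contradiction.
\end{proof}

\section{Time decay estimates}\label{s5}

We begin with a weighted energy inequality. Let $u$ solve \eqref{wave}, and let $w>0$ be bounded with $|\nabla w|\le Cw$. Set
\[
E_w(t)=\|w\partial_tu\|^2+\|w(i\nabla+b)u\|^2+\|wu\|^2.
\]
For data in $D(P)\oplus H_0^1$, testing the equation against $w^2\partial_tu$ gives $|E_w'|\le CE_w$. By density,
\begin{equation}\label{en}
E_w(t)\le e^{C|t-t'|}E_w(t')
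\end{equation}
for all data in $\cH$. Taking $w=\min(\mu^{-1},k)$ and letting $k\to\infty$, we see that \eqref{en} also holds for $w=\mu^{-1}$.

Next we define the cut-offs. Let $\varrho\in C_0^\infty((-\delta/2,\delta/2))$ be even and non-negative, with integral $1$. For an integer $m\ge1$, let $\psi_m$ be the convolution of the indicator function of $\{|\sigma|\ge3\delta/2\}$ with $m$ copies of $m\varrho(m\,\cdot)$. Then $\psi_m$ is even, vanishes for $|\sigma|\le\delta$, and equals $1$ for $|\sigma|\ge2\delta$. Putting at most one derivative on each copy, we get
\begin{equation}\label{psi}
|\psi_m^{(k)}|\le(Cm)^k,\qquad0\le k\le m.
\end{equation}

\begin{prop}\label{P51}
There is $C=C_\delta$ such that, for all $m\ge1$ and $t\ge1$,
\begin{equation}\label{poly}
\|\mu U(t)\psi_m(P^{1/2})\mu\|_{\cH\to\cH}\le C(Cm/t)^m .
\end{equation}
If $d$ is odd and \eqref{Z} holds, then $\psi_m$ may be replaced by $1$.
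\end{prop}

\begin{proof}
Let $u$ solve \eqref{wave} with $\|\mu^{-1}f\|_\cH\le1$. Take $\phi\in C^\infty(\R)$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$, and put
\[
g=(\partial_t^2+P)(\phi u)=\phi''u+2\phi'\partial_tu .
\]
This function is supported in $0\le t\le1$, and $\|\mu^{-1}g(t)\|\le C$ by \eqref{en}. So $\hat g(\lambda)=\int e^{-it\lambda}g\,dt$ is entire. By Plancherel's theorem, $\mu^{-1}\hat g$ is bounded in $L^2$ on horizontal lines, uniformly for $|\Im\lambda|\le1$.

The Fourier transform of $\phi u$ is $(P-\lambda^2)^{-1}\hat g$ for $\Im\lambda<0$. That of $(1-\phi)u$ is $-(P-\lambda^2)^{-1}\hat g$ for $\Im\lambda>0$. Hence, as distributions on $\{\sigma\in\R:\sigma\ne0\}$,
\[
\mu\hat u(\sigma)=H(\sigma):=(\cR(\sigma)-\cR(-\sigma))\mu^{-1}\hat g(\sigma).
\]
By Proposition \ref{P41}, $\mathbf H=(H,i\sigma H)$ extends analytically to $|\Re\sigma|\ge\delta/2$, $|\Im\sigma|\le\gamma$. There it satisfies $\|\mathbf H(\sigma)\|_\cH\le C\|\mu^{-1}\hat g(\sigma)\|$. Cauchy's formula and Minkowski's inequality give
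\[
\|\partial_\sigma^k\mathbf H\|_{L^2(\{|\sigma|\ge\delta\};\cH)}\le C^{k+1}k!.
\]
Together with \eqref{psi} and $k!\le m^k$ for $k\le m$, this yields $\|\partial_\sigma^m(\psi_m\mathbf H)\|_{L^2(\R;\cH)}\le C(Cm)^m$.

Since $\psi_m$ is even, the spectral theorem gives $\psi_m(P^{1/2})u=\psi_m(-i\partial_t)u$. Thus $\psi_m\mathbf H$ is the Fourier transform of $\mu U(t)\psi_m(P^{1/2})f$, and
\[
\int_\R t^{2m}\|\mu U(t)\psi_m(P^{1/2})f\|_\cH^2\,dt\le C^2(Cm)^{2m}.
\]
Apply \eqref{en} with $w=\mu$ to the solution $\psi_m(P^{1/2})u$, and integrate over $t'\in[t,t+1]$. This gives \eqref{poly}.

If $d$ is odd and \eqref{Z} holds, then $\cR$ is analytic in a full strip by Proposition \ref{P42}, and the same argument needs no cut-off.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)--(iii)]
For (i) and (ii), take $m=\max\{1,\lfloor t/(3C)\rfloor\}$ in \eqref{poly}, and set $\psi_{\delta,t}=\psi_m$.

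For (iii), fix $m=d+3$ and $\delta<r_0/2$, and put $\chi=1-\psi_m$. By \eqref{poly}, the part of $\mu U(t)\mu$ containing $\psi_m(P^{1/2})$ is $O(t^{-m})=o(\theta'')$. For the other part, Stone's formula gives, for $j=0,1,2$,
\[
\mu S^{(j)}(t)\chi(P^{1/2})\mu=\frac1{2\pi}\int_\R(i\sigma)^je^{it\sigma}\chi(\sigma)(\cR(\sigma)-\cR(-\sigma))\,d\sigma .
\]
Let $\widetilde\chi$ be an almost analytic extension of $\chi$, supported in $|\lambda|<r_0$ and equal to $1$ near $0$. Apply Stokes' formula in the two upper quadrants. The area integrals are $O(t^{-\infty})$. The function $\cR(-\lambda)$ has no jump across $i(0,\infty)$. Hence, modulo $O(t^{-\infty})$ as a map $H^{-1}\to H^1$, the integral above equals
\[
\frac i{2\pi}\int_0^\infty(-\kappa)^je^{-t\kappa}\widetilde\chi(i\kappa)(\cR(\lambda_+)-\cR(\lambda_-))\,d\kappa .
\]
By \eqref{jump}, this is $-c_d(d-2)!\,\theta^{(j)}(t)(\langle\cdot,e\rangle e+o(1))$. Rescaling $e$ gives \eqref{asymp}.
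\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s6}

We use the following properties of generalized rays; see \cite[Section 24.3]{H}. A generalized ray is a unit speed Lipschitz curve $X(t)$ in $\overline\Omega$ with
\begin{equation}\label{ray}
\ddot X=\nu(X)\,\fk ,
\end{equation}
where $\fk\ge0$ is a measure carried by $\{t:X(t)\in\partial\Omega\}$. The velocity is continuous except at transversal reflections. Locally uniform limits of generalized rays are generalized rays.

\subsection{The obstacle}
Write $x=(x',x_d)=(y,x'')$, where $y\in\R^2$ and $x''\in\R^{d-2}$. Let $\omega_1,\omega_2,\omega_3$ be unit vectors in the $y$-plane at mutual angles $2\pi/3$, and put $p_j=j\omega_j$. For small $r_1>0$, define three flat mirrors
\[
\Sigma_j=\{x:\ x\cdot\omega_j=j,\ |x-p_j|\le r_1\}.
\]
Seen from $p_j$, the point $p_i$, $i\neq j$, makes the angle $\arctan\big(i\sqrt3/(2j+i)\big)$ with $-\omega_j$. This angle is non-zero, and it is different for the two values of $i$. By continuity, if $r_1$ is small, then
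\begin{equation}\label{three}
\text{no ray coming from $\Sigma_i$, $i\neq j$, is reflected by $\Sigma_j$ to a mirror $\Sigma_k$, $k\neq j$.}
\end{equation}

Choose $f\in C^\infty(\R^{d-1};[-1,1])$ such that $f=1$ for $|x'|\ge4$, $f<0$ on the segments $[0,p_j)$, and $f=x'\cdot\omega_j-j$ near $p_j$. Decreasing $r_1$, we may assume that $r_1<1/4$ and that the last formula holds within distance $3r_1$ of $p_j$. Let $\beta\in C^\infty([0,\infty);[0,1])$ be non-increasing, equal to $1$ exactly on $[0,r_1]$, and equal to $0$ on $[2r_1,\infty)$. Set
\[
\Phi(x)=\Big(1-\sum_j\beta(|x-p_j|)\Big)x_d-f(x').
\]
Then $\partial_d\Phi\ge1-\sum_j\beta(|x-p_j|)\ge0$. So $\partial_d\Phi$ vanishes only on the balls $|x-p_j|\le r_1$, where $\Phi=j-x\cdot\omega_j$ and $\nabla\Phi=-\omega_j$. Thus $\{\Phi=0\}$ is a smooth hypersurface.

Take a smooth compact convex body $K_0$ with $\{|x'|\le5\}\times[-2,1]\subset K_0\subset\{x_d\le1\}$, and define
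\[
\cO=\{x\in K_0^\circ:\ \Phi(x)<0\}.
\]
This is $K_0$ with a pit dug into its flat top. Its boundary is smooth. Its exterior is connected, because $\partial_d\Phi\ge0$. On $\partial\Omega\cap K_0^\circ$ we have $\nu_d\ge0$, with equality exactly on the three mirrors. Finally, let
\[
D=\{y\in\R^2:\ y\cdot\omega_j<j,\ j=1,2,3\},\qquad Y=\bigcup_j[0,p_j].
\]
In a neighbourhood of the tripod $Y$, the set $\Omega$ coincides with $D\times\R^{d-2}$.

\begin{lemma}
The obstacle $\cO$ is geometrically non-trapping.
\end{lemma}

\begin{proof}
If not, a limit of long rays gives a bounded generalized ray $X:\R\to\overline\Omega$. It stays in $K_0$, since from a point outside $K_0$ it would go straight to infinity in one time direction.

Suppose that $X(t_0)\in\partial\Omega\cap\partial K_0$, and let $\nu_0=\nu(X(t_0))$. The function $X\cdot\nu_0$ has a maximum at $t_0$, and by \eqref{ray} it is convex near $t_0$. So it is locally constant, and $\fk=0$ near $t_0$. Hence $\nu_d(X)\ge0$ on the support of $\fk$.

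It follows that $X_d$ is convex and bounded on $\R$, and hence constant. Therefore $\fk$ is carried by the times at which $X$ lies on a mirror. Since the speed is constant, $X$ consists of straight segments joined by transversal reflections on the mirrors. There are infinitely many reflections, as $X$ is bounded, and consecutive ones occur on different mirrors. This contradicts \eqref{three}.
\end{proof}

\subsection{A planar quasimode}

\begin{lemma}\label{L62}
Let $r>0$ be small. For $\lambda\gg1$ there are $b_\lambda\in C_0^\infty(\{|y|<2r\};\R^2)$ and $w_\lambda\in C^\infty(\overline D)$ with the following properties. The function $w_\lambda$ vanishes on $\partial D$ and is supported within distance $2r$ of $Y$. Moreover $\|w_\lambda\|_{L^2(D)}=1$, and
\[
\|b_\lambda\|_{L^\infty}+\lambda^{-1}\|\nabla w_\lambda\|_{L^2(D)}+\big\|\big((i\nabla+b_\lambda)^2-\lambda^2\big)w_\lambda\big\|_{L^2(D)}\le C,
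\]
with $C$ independent of $\lambda$.
\end{lemma}

\begin{proof}
\emph{Six beams.} Let $g\in C^\infty(\R)$ be positive on $(-r,r)$ and zero elsewhere. Let $k\in C^\infty(\R)$ be zero on $(-\infty,-r/4]$, positive on $(-r/4,\infty)$, and equal to $1$ on $[0,\infty)$. Let $\omega_j^\perp$ be the rotation of $\omega_j$ by $\pi/2$. Fix $0<\alpha\ll r$, and define on $\overline D$
\begin{gather*}
\xi_j^\pm=\pm\cos\alpha\,\omega_j+\sin\alpha\,\omega_j^\perp,\qquad\phi_j^\pm=\xi_j^\pm\cdot(y-p_j),\\
a_j^\pm=\pm k(y\cdot\omega_j)\,g\big(y\cdot\omega_j^\perp\pm(j-y\cdot\omega_j)\tan\alpha\big).
\end{gather*}
The sum $a_j^+e^{i\lambda\phi_j^+}+a_j^-e^{i\lambda\phi_j^-}$ vanishes on the side $y\cdot\omega_j=j$ of $D$, and its support does not meet the other two sides. The argument of $g$ is constant along $\xi_j^\pm$. Since $\sqrt{17}/4<1.05$, it follows that
\begin{equation}\label{caps}
\supp(\xi_j^\pm\cdot\nabla a_j^\pm)\subset\{|y|<1.05r\}.
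\end{equation}
On the other hand,
\begin{equation}\label{cover}
\sum_j(a_j^+)^2>0\quad\text{on }\{|y|\le1.1r\}.
\end{equation}
Indeed, each such $y$ makes an angle at most $\pi/3$ with some $\omega_j$, and then $y\cdot\omega_j\ge0$ and $|y\cdot\omega_j^\perp|<0.96r$. So every beam is switched on or off in a region where some beam is present.

\emph{Three more beams to balance the flux.} We have $\int\xi_j^\pm\cdot\nabla(a_j^\pm)^2dy=\pm\cos\alpha\int g^2$, so these six integrals add up to zero. By \eqref{caps}, there is a real vector field $Z\in C_0^\infty(\{|y|<1.05r\})$ with
\[
\nabla\cdot Z=-\sum_{j,\pm}\xi_j^\pm\cdot\nabla(a_j^\pm)^2 .
\]
Take a real $\chi_0\in C_0^\infty(\{|y|<1.1r\})$ equal to $1$ on $\supp Z$, and a constant $M>\|Z\|_{L^\infty}$. Put
\[
\xi_j^0=\omega_j,\qquad\phi_j^0=\omega_j\cdot y,\qquad a_j^0=\chi_0\big(M+\tfrac23Z\cdot\omega_j\big)^{1/2}.
\]
Since $\sum\omega_j=0$ and $\frac23\sum(Z\cdot\omega_j)\omega_j=Z$, we have $\sum\xi_j^0(a_j^0)^2=Z$.

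Relabel the nine triples as $(\xi_l,\phi_l,a_l)$, $1\le l\le9$, and put $f_l=\xi_l\cdot\nabla a_l$. The $\xi_l$ are distinct unit vectors, and no two of them are opposite. The $a_l$ and $f_l$ are real, the $f_l$ are supported in $\{|y|<1.1r\}$, and $\sum a_lf_l=0$. By \eqref{cover}, the functions
\[
A_{lm}=\frac{f_la_m-f_ma_l}{\sum_na_n^2}
\]
are smooth and compactly supported in that disc. They satisfy
\begin{equation}\label{A}
A_{lm}=-A_{ml},\qquad\sum_mA_{lm}a_m=f_l .
\end{equation}

\emph{The potential.} Define
\[
b_\lambda=-i\sum_{l\neq m}A_{lm}\frac{\xi_l+\xi_m}{1+\xi_l\cdot\xi_m}\,e^{i\lambda(\phi_l-\phi_m)},\qquad w^0=\sum_na_ne^{i\lambda\phi_n}.
\]
By antisymmetry, $b_\lambda$ is real. It is bounded uniformly in $\lambda$. So is $\nabla\cdot b_\lambda$, because $(\xi_l+\xi_m)\cdot(\xi_l-\xi_m)=0$. Thus
\[
L_\lambda:=(i\nabla+b_\lambda)^2-\lambda^2=-\Delta-\lambda^2+2ib_\lambda\cdot\nabla+O(1),
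\]
where $O(1)$ is a bounded function. Therefore
\[
L_\lambda w^0=-2i\lambda\sum_lf_le^{i\lambda\phi_l}+2i\lambda\sum_{l\ne m}\sum_nA_{lm}a_n\frac{(\xi_l+\xi_m)\cdot\xi_n}{1+\xi_l\cdot\xi_m}\,e^{i\lambda(\phi_l-\phi_m+\phi_n)}+O(1).
\]
By \eqref{A}, the terms with $n=m$ cancel the first sum.

The remaining terms are not resonant. Indeed, for $l\neq m$, the unit vectors $\xi$ with $|\xi_l-\xi_m+\xi|=1$ lie on a line, and so they are exactly $\xi_m$ and $-\xi_l$. No $\xi_n$ equals $-\xi_l$. Hence $L_\lambda w^0=\lambda\sum_\iota c_\iota e^{i\lambda\vartheta_\iota}+O(1)$. Here the sum is finite, the $c_\iota\in C_0^\infty(\{|y|<1.1r\})$ are independent of $\lambda$, and the $\vartheta_\iota$ are affine with $|\nabla\vartheta_\iota|\neq1$. Then
\[
w=w^0-\lambda^{-1}\sum_\iota(|\nabla\vartheta_\iota|^2-1)^{-1}c_\iota e^{i\lambda\vartheta_\iota}
\]
satisfies $L_\lambda w=O(1)$. By the Riemann--Lebesgue lemma, $\|w\|^2\to\sum\|a_n\|^2>0$. Take $w_\lambda=w/\|w\|$.
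\end{proof}

\subsection{End of the proof}
Fix $r$ so small that $\Omega$ coincides with $D\times\R^{d-2}$ within distance $4r$ of $Y$. Choose disjoint balls $B_n\subset\{|x''|<r\}$. Choose $\theta_n,\widetilde\theta_n\in C_0^\infty(B_n)$ such that $\|\theta_n\|=1$, $0\le\widetilde\theta_n\le1$, and $\widetilde\theta_n=1$ near $\supp\theta_n$. For a sequence $\lambda_n\to\infty$, set
\[
b(x)=\sum_n\widetilde\theta_n(x'')\,(b_{\lambda_n}(y),0),\qquad u_n(x)=w_{\lambda_n}(y)\theta_n(x'').
\]
The terms of the sum have disjoint supports. So $b$ is bounded, and its support is compact in $\Omega$. Near $\supp u_n$ it equals $(b_{\lambda_n}(y),0)$. Thus $u_n\in D(P)$ and $\|u_n\|=1$. If $\lambda_n$ grows fast enough, Lemma \ref{L62} gives
\begin{equation}\label{quasi}
\|(P-\lambda_n^2)u_n\|\le C+\|\Delta\theta_n\|\le\log\lambda_n,\qquad\|\nabla u_n\|\le C\lambda_n .
\end{equation}
Take $\chi=1$ near $K_0$. Then $u_n=\chi(P-\lambda_n^2\pm i\varepsilon)^{-1}\chi\,(P-\lambda_n^2\pm i\varepsilon)u_n$. Letting $\varepsilon\to0$ gives \eqref{bad1}.

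By \eqref{quasi}, $\|(P^{1/2}-\lambda_n)u_n\|\le\lambda_n^{-1}\log\lambda_n\to0$. The data $(\lambda_n^{-1}u_n,iu_n)$ are bounded in $\mu\cH$. The second component of their image under $U(t)\psi(P^{1/2})$ is
\[
\psi(P^{1/2})\big(i\cos(tP^{1/2})-\lambda_n^{-1}P^{1/2}\sin(tP^{1/2})\big)u_n .
\]
For fixed $t$ and $\psi$, the spectral theorem shows that this equals $ie^{it\lambda_n}u_n+o(1)$ in $L^2$. Since $\|\mu u_n\|\ge\min_{K_0}\mu$, we obtain \eqref{bad2}.\qed

\appendix

\section{Two lemmas in the plane}\label{app}

Here $d=2$ and $\cO\neq\emptyset$. A \emph{double normal} is a segment $[p,q]\subset\overline\Omega$, with $p\ne q$ in $\partial\Omega$, which is orthogonal to $\partial\Omega$ at both ends. A \emph{chord} is a segment with distinct ends on $\partial\Omega$ and with interior in $\Omega$.

\begin{lemma}\label{A1}
If a non-empty compact set $F\subset\overline\Omega\cap K^\circ$ has the property {\rm(M)}, then there is a double normal.
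\end{lemma}

\begin{proof}
\emph{Step 1: $F$ meets $\Omega$.} Suppose that $F\subset\partial\Omega$. If $F$ contains a whole component of $\partial\Omega$, then a maximum point of $|x-a|^2$ on that component, for any fixed $a$, violates (M). Otherwise, some $z\in F$ is an end of an arc of $\partial\Omega\setminus F$. Let $\mathbf t$ be the unit tangent at $z$ pointing into this arc. Then $\varphi=(\mathbf t+\nu(z))\cdot(x-z)+|x-z|^2$ violates (M) at $z$.

\emph{Step 2: admissible chords.} Fix $x_0\in F\cap\Omega$. Since $x_0$ can be joined to infinity in $\Omega$, the function $\arg(x-x_0)$ has a smooth branch near $\overline\cO$. Let $\vartheta\in C_0^\infty(\R^2)$ agree with this branch near $\overline\cO$. The $1$-form
\[
\Theta=d\arg(x-x_0)-d\vartheta
\]
is closed on $\R^2\setminus\{x_0\}$ and vanishes near $\overline\cO$.

Call a chord \emph{admissible} if it is disjoint from $F$, the integral of $\Theta$ over it is not zero, and it has a unit normal $\omega$ with $\nu\cdot\omega\ge0$ at both ends. Such chords exist. Indeed, $\int_{\partial K}\Theta=2\pi$, and $\partial K\setminus\overline\cO$ is a countable union of chords. These miss $F$, and at their ends $\nu$ is the outer normal of $K$. Since $\Theta$ vanishes near $\overline\cO$, the lengths of admissible chords are bounded below by some $\ell_0>0$.

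Suppose that there is no double normal. By compactness, there is $0<\eta\le1$ such that every admissible chord has $\nu\cdot\omega\ge\eta$ at one of its ends. We will show that any admissible chord yields another one which is shorter by a fixed factor. This contradicts the lower bound $\ell_0$.

\emph{Step 3: a thin triangle.} Take orthonormal coordinates in which the chord is $[p,q]$, with $p=(0,0)$, $q=(\ell,0)$, $\omega=e_2$ and $\nu_2(q)\ge\eta$. Then $\nu_2(p)\ge0$. Also $\nu_1(p)\ge0$, because the chord enters $\Omega$. Let $N=2+2\,{\rm diam}\,K$. For $\epsilon>0$ small, depending only on $\Omega$, $\ell_0$ and $\eta$, put
\[
T=\{0\le x_1\le\ell,\ -N\epsilon x_1\le x_2\le0\},\qquad T'=\{0\le x_1\le\ell,\ -\epsilon x_1\le x_2\le0\}.
\]
Fix $r_*>0$ such that, for all $z\in\partial\Omega$, the open discs $B(z-r_*\nu(z),r_*)$ and $B(z+r_*\nu(z),r_*)$ lie in $\cO$ and in $\Omega$ respectively. Then, for $z,z'\in\partial\Omega$,
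\[
|\nu(z)-\nu(z')|\le|z-z'|/r_*,\qquad|(z'-z)\cdot\nu(z)|\le|z-z'|^2/(2r_*).
\]
We claim that
\begin{equation}\label{claim}
\nu_2(z)\ge\eta/2\qquad\text{for all }z\in\partial\Omega\cap T,\ z\ne p .
\end{equation}
Let $r=\eta r_*/8$. If $|z-q|\le r$, the claim follows from the Lipschitz bound.

If $0<|z-p|\le r$, then $z/|z|=e_1+O(\epsilon)$. So $|\nu_1(p)|\le1/16+O(\epsilon)\le1/4$. Hence $\nu_2(p)\ge3/4$, and $\nu_2(z)\ge1/2$.

Otherwise $r/2\le z_1\le\ell-r/2$ and $-O(\epsilon)\le z_2<0$. Suppose that $\nu_2(z)<1/2$. The unit vector $v=(e_2-\nu(z))/|e_2-\nu(z)|$ then satisfies $v_2\ge1/2$ and $v\cdot\nu(z)\le-1/2$. So $z+tv\in\cO$ for $0<t<r_*$. But this half-line meets the chord at some $0<t\le O(\epsilon)$, a contradiction. This proves \eqref{claim}.

We also need the position of the right side of $T$. For $0<t\le r_*\eta$, the point $q-te_2$ is at distance at most $r_*-t\eta/2$ from $q-r_*\nu(q)$. Thus
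\begin{equation}\label{depth}
B(q-te_2,t\eta/2)\subset\cO,\qquad0<t\le N\epsilon\ell .
\end{equation}

\emph{Step 4: $F$ misses $T'$.} Let $\varphi=x_2+\epsilon(x_1+|x|^2)$. Then $\varphi\ge0$ on $T'$, and $\varphi<0$ on the lower side of $T$ except at $p$. The upper side of $T$ misses $F$, and so does the right side, by \eqref{depth}. If $F$ met $T'$, the maximum of $\varphi$ on $F\cap T$ would therefore be attained at an interior point of $T$. This point would be a local maximum point of $\varphi|_F$. But $\varphi''>0$, and by \eqref{claim} we have $\partial_\nu\varphi\ge\eta/2-O(\epsilon)>0$ if the point lies on $\partial\Omega$. This contradicts (M).

\emph{Step 5: a shorter chord.} Let $q'=(\ell,-\epsilon\ell)$. We have $x_0\notin T'$, and $\Theta=0$ on $[q,q']$. By Stokes' formula,
\[
\int_{[p,q']}\Theta=\int_{[p,q]}\Theta\ne0.
\]
So one of the chords that make up $[p,q']\setminus\overline\cO$ has a non-zero integral. It misses $F$, by Step 4. At its ends $\nu\cdot(\epsilon,1)\ge0$, by \eqref{claim} and because $\nu_1(p),\nu_2(p)\ge0$. It is therefore admissible. By \eqref{depth}, its length is at most
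\[
\ell\sqrt{1+\epsilon^2}-\epsilon\ell\eta/2\le(1-\epsilon\eta/4)\ell .\qedhere
\]
\end{proof}

\begin{lemma}\label{A2}
If there is a double normal, then \eqref{NT} fails.
\end{lemma}

\begin{proof}
Let the double normal $I$ lie on the axis $x_2=0$. We first check that a generalized ray $X$ which starts in $\Omega$ along $I$ stays in $I$. At the ends of $I$ it is reflected back. Near an interior point of contact, where, say, $\nu=e_2$, the boundary lies in $\{x_2\le0\}$. By \eqref{ray}, $X_2$ is convex there, so it cannot become negative. If it became positive, the ray would be straight from that moment on. It would then have a corner at a time when it is not transversal to the boundary, which is impossible.

Almost every initial condition gives a ray with only transversal reflections, finitely many in each bounded time interval \cite[Chapter 6]{CFS}. Take a sequence of such initial conditions converging to that of $X$. Along a subsequence, the rays converge locally uniformly to a generalized ray, which stays in $I$ by the previous paragraph. So a fixed disc contains arbitrarily long transversally reflected rays.

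By Ralston's theorem \cite{R1,R2}, for every $t$ there is then a solution of \eqref{wave} with $b=V=0$ whose data are supported in this disc and which still has at least half of its energy there at time $t$. On the other hand, if \eqref{NT} held, then Theorem \ref{T1}(iii) and (iv) in case d), with $b=V=0$, would give $\|\mu U(t)\mu\|_{\cH\to\cH}\to0$. The proof of case d) does not use this appendix, so we have a contradiction.
\end{proof}

\begin{thebibliography}{LSV2}

\bibitem[AB]{AB} S. Alinhac and M. S. Baouendi, \emph{A non uniqueness result for operators of principal type}, Math. Z. 220 (1995).

\bibitem[BB]{BB} J.-M. Bouclet and N. Burq, \emph{Sharp resolvent and time-decay estimates for dispersive equations on asymptotically Euclidean backgrounds}, Duke Math. J. 170 (2021).

\bibitem[Bu]{Bu} N. Burq, \emph{Semi-classical estimates for the resolvent in nontrapping geometries}, Int. Math. Res. Not. (2002).

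\bibitem[CDY]{CDY} T. J. Christiansen, K. Datchev and M. Yang, \emph{From resolvent expansions to long time wave expansions}, preprint.

\bibitem[CFS]{CFS} I. P. Cornfeld, S. V. Fomin and Ya. G. Sinai, \emph{Ergodic theory}, Springer, 1982.

\bibitem[EGS]{EGS} M. B. Erdo\u gan, M. Goldberg and W. Schlag, \emph{Strichartz and smoothing estimates for Schr\"odinger operators with almost critical magnetic potentials in three and higher dimensions}, Forum Math. 21 (2009).

\bibitem[H]{H} L. H\"ormander, \emph{The analysis of linear partial differential operators III, IV}, Springer, 1985.

\bibitem[LSV]{LSV} A. Larra\'in-Hubach, J. Shapiro and G. Vodev, \emph{Exponential local energy decay of solutions to the wave equation with $L^\infty$ electric and magnetic potentials}, arXiv:2506.07058.

\bibitem[LSV2]{LSV2} A. Larra\'in-Hubach, J. Shapiro and G. Vodev, \emph{Resolvent estimates for the Schr\"odinger operator with $L^\infty$ electric and magnetic potentials and applications to the local energy decay}, arXiv:2604.09936.

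\bibitem[LMP]{LMP} P. D. Lax, C. S. Morawetz and R. S. Phillips, \emph{The exponential decay of solutions of the wave equation in the exterior of a star-shaped obstacle}, Bull. Amer. Math. Soc. 68 (1962).

\bibitem[LLZ]{LLZ} Z. Liao, Q. L\"u and X. Zhang, \emph{Observability of wave equations with time- and space-dependent potentials: a counterexample under GCC and a positive criterion on the disk}, arXiv:2610.25327.

\bibitem[MS]{MS} R. B. Melrose and J. Sj\"ostrand, \emph{Singularities of boundary value problems I, II}, Comm. Pure Appl. Math. 31 (1978) and 35 (1982).

\bibitem[MPS]{MPS} C. J. Mero\~no, L. Potenciano-Machado and M. Salo, \emph{Resolvent estimates for the magnetic Schr\"odinger operator in dimension $n\ge2$}, arXiv:1904.00693.

\bibitem[MRS]{MRS} C. S. Morawetz, J. V. Ralston and W. A. Strauss, \emph{Decay of solutions of the wave equation outside nontrapping obstacles}, Comm. Pure Appl. Math. 30 (1977).

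\bibitem[R1]{R1} J. V. Ralston, \emph{Solutions of the wave equation with localized energy}, Comm. Pure Appl. Math. 22 (1969).

\bibitem[R2]{R2} J. V. Ralston, \emph{Gaussian beams and the propagation of singularities}, in: Studies in partial differential equations, MAA Stud. Math. 23, 1982.

\bibitem[Va]{Va} B. R. Vainberg, \emph{Asymptotic methods in equations of mathematical physics}, Gordon and Breach, 1989.

\bibitem[V1]{V1} G. Vodev, \emph{Resolvent estimates for the magnetic Schr\"odinger operator}, Anal. PDE 7 (2014).

\bibitem[V2]{V2} G. Vodev, \emph{Semi-classical resolvent estimates and regions free of resonances}, Math. Nachr. 287 (2014).

\end{thebibliography}

\end{document}
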